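\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{known}{Theorem (Endo and Liu \cite{EL1,EL2})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Simplicity of the second Dirichlet eigenvalue on non-equilateral
triangles: a proof by winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laugesen and Siudeja conjectured that only equilateral triangles have a multiple
second Dirichlet eigenvalue. Endo and Liu confirmed this in two papers by
verified computation. We give a short proof that needs no computer and no
numerical eigenvalue bounds. The leading coefficients of a second eigenfunction
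at the three vertices define a complex function on the space of labelled
triangles. This function has winding number $-1$ around every triangle with a
double second eigenvalue. Its behavior on thin triangles leaves room for at most
two such points, whereas a non-equilateral example would supply at least three.
\end{abstract}

\section{Introduction}

The symmetry of an equilateral triangle makes its second Dirichlet eigenvalue
double. R.~Laugesen and B.~Siudeja predicted that no other triangle has this
property.

\begin{conj}[Conjecture 6.47 of \cite{LS}]\label{conj}
A triangle with a multiple second Dirichlet eigenvalue is equilateral.
\end{conj}

The conjecture was settled with computer assistance, in two parts. Let $\eta$ be
the ratio of the shortest altitude of a triangle to its longest side.

\begin{known}
Conjecture \ref{conj} holds for $\eta\le\tan(\pi/60)/2$ (Part I) and for
$\eta\ge\tan(\pi/60)/2$ (Part II).
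\end{known}

Part I makes the thin-triangle asymptotics of Ourmi\`eres-Bonafos \cite{OB}
quantitative, and separates $\lambda_2$ from $\lambda_3$ by interval computations
for one-dimensional Schr\"odinger operators. Part II uses guaranteed finite
element bounds and, near the equilateral triangle, enclosures of difference
quotients of eigenvalues. The present paper proves both parts at once and uses
neither.

\begin{theorem}\label{thm:main}
If a triangle $T$ is not equilateral, then $\lambda_2(T)<\lambda_3(T)$.
\end{theorem}

Instead of estimating the gap $\lambda_3-\lambda_2$, we count its zeros. Let
$c_A(u),c_B(u),c_C(u)$ be the leading Fourier--Bessel coefficients of a second
eigenfunction $u$ at the vertices, and put
\begin{equation}\label{eq:Phi}
\Phi(u):=c_A(u)+\omega\,c_B(u)+\omega^2c_C(u),\qquad \omega:=e^{2\pi i/3}.
\end{equation}
We show that $\Phi(u)\neq0$. Where $\lambda_2$ is simple, the argument of
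$\Phi(u)^2$ therefore depends only on the shape of the triangle. Its winding
number along a loop of thin triangles counts the exceptional shapes, with no
cancellation.

Several ingredients come from earlier work. We rely on the nodal line theorem for
convex domains, due to Melas \cite{Melas} in the smooth case and to Alessandrini
\cite{Al} in general; see \cite{CLZ} for a recent extension. Nodal arguments with
derivatives of a second eigenfunction appear in the work of Lin \cite{Lin}, and
the use of the family $u_x+tu$ in Lemma \ref{lem:sides} is adapted from Melas.
Identity \eqref{eq:side} is Christianson's \cite{Ch}. Bessel coefficients at the
vertices are a main tool of Judge and Mondal \cite{JM} for the Neumann problem.
Berry and Wilkinson \cite{BW} located double eigenvalues of triangles
numerically, and discussed the change of sign of an eigenfunction carried around
such a point. That sign detects crossings modulo two. Our contribution is to
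refine it to an integer for $\lambda_2$, and to show that this integer is the
same at every crossing.

Section 2 collects the standard facts that we need. Section 3 determines the
signs of the vertex coefficients. Section 4 proves Theorem \ref{thm:main}, and
Section 5 contains closing comments. The appendix proves a routine perturbation
lemma.

\section{Preliminary}

Let $T$ be an open triangle with vertices $A,B,C$ in counterclockwise order and
corresponding angles $\alpha,\beta,\gamma$. Sides are open segments unless they
are called closed. We write $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ for the
Dirichlet eigenvalues, $\lambda:=\lambda_2$, and $E$ for the real eigenspace of
$\lambda$. The inner product and norm of $L^2(T)$ are $(\cdot,\cdot)$ and
$\|\cdot\|$. The \emph{inward} normal derivative of $u\in E$ is denoted by $g_u$.
Since $T$ is convex, every $u\in E$ lies in $H^2(T)$ and satisfies
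\begin{equation}\label{eq:H2}
\|u_{yy}\|\le\|\Delta u\|=\lambda\|u\|;
\end{equation}
see \cite[Chapters 3 and 4]{Gr}.

Take polar coordinates at a point $X\in\partial T$, so that $T$ is locally the
sector $0<\theta<\varphi$, where $\varphi=\pi$ if $X$ is not a vertex. With
$\nu:=\pi/\varphi$, separation of variables gives
\begin{equation}\label{eq:Bessel}
u=\sum_{k\ge1}a_kJ_{k\nu}(\sqrt\lambda\,r)\sin k\nu\theta
\qquad\text{for small }r.
\end{equation}
If $a_m$ is the first nonzero coefficient, the $m$-th term gives the leading
behavior of $u$ and $\nabla u$. Exactly $m-1$ nodal arcs end at $X$, tangent to
the rays $\theta=j\varphi/m$, $0<j<m$. Moreover, $u\in C^1(\overline T)$, and
$\nabla u$ vanishes at the vertices.

For a vertex $X$, define the \emph{vertex coefficient} $c_X(u):=a_1$. It does not
depend on the side from which $\theta$ is measured. For small $\rho$,
\[
c_X(u)\,\frac\varphi2\int_0^\rho J_\nu(\sqrt\lambda\,r)\,r\,dr
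=\int_{T\cap\{r<\rho\}}u\,\sin\nu\theta .
\]
Thus $c_X(u)$ is continuous when the vertices converge and the eigenfunctions,
extended by zero, converge in $L^2(\mathbb R^2)$.

\begin{lemma}[Alessandrini \cite{Al}]\label{lem:Al}
On a bounded convex planar domain, the closure of the nodal set of any second
Dirichlet eigenfunction meets the boundary at exactly two points.
\end{lemma}

We use this in the following familiar form. For $0\ne u\in E$, the nodal set and
$\partial T$ form a finite planar graph, which has two bounded faces by Courant's
theorem. Euler's formula reads
$2=\#\{\text{components}\}+\frac12\sum(\deg-2)$. All degrees are at least two,
and the two boundary contacts have degree at least three. Hence the closure of
the nodal set is a simple arc $\Gamma$ with two distinct endpoints on
$\partial T$, and $\nabla u\neq0$ on $\Gamma\cap T$. In \eqref{eq:Bessel}, $m=2$
at the endpoints and $m=1$ at all other boundary points. Consequently:
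\begin{itemize}
\item at each endpoint, $\Gamma$ is tangent to the bisector of the angle
$\varphi$;
\item $g_u$ and the vertex coefficients vanish only at the endpoints. They are
positive along one of the two open boundary arcs between the endpoints, and
negative along the other.
\end{itemize}

Next let $V$ be an affine vector field and $n$ the outward normal. Apply the
divergence theorem to $2(V\cdot\nabla u)\nabla u-(|\nabla u|^2-\lambda u^2)V$ and
polarize. This gives Rellich's identity \cite{Re}
\begin{equation}\label{eq:Rellich}
\int_{\partial T}(V\cdot n)\,g_ug_v\,ds
=\int_T(DV+DV^{\mathsf T})\nabla u\cdot\nabla v\qquad(u,v\in E).
\end{equation}
Let $S$ be a side, $X$ the opposite vertex and $h_S$ the altitude from $X$. The
choice $V(x)=x-X$ yields
\begin{equation}\label{eq:side}
h_S\int_Sg_ug_v\,ds=2\lambda\,(u,v).
\end{equation}
Measure the arc length $s$ on each side counterclockwise from its initial vertex,
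and set
\[
M_S(u,v):=\int_Ss\,g_ug_v\,ds .
\]
For bilinear forms on $E$, the symbol $\equiv$ means equality up to a multiple of
$(\cdot,\cdot)$. The rotation field $V=(-y,x)$ has $V\cdot n=-s+\text{const}$ on
each side, so \eqref{eq:Rellich} and \eqref{eq:side} give
\begin{equation}\label{eq:rot}
M_{AB}+M_{BC}+M_{CA}\equiv0 .
\end{equation}

\section{Signs of the vertex coefficients}

\subsection{Arbitrary triangles}

\begin{lemma}\label{lem:sides}
For $0\neq u\in E$, the two endpoints of $\Gamma$ do not lie on the same closed
side.
\end{lemma}

\begin{proof}
Suppose that the endpoints $P,Q$ lie on the closed side $AB$. Place $AB$ on the
$x$-axis, with $C$ above it and $P$ to the left of $Q$. We may assume that $u>0$
in the nodal domain $U$ adjacent to $BC$ and $CA$. The functions
\[
w_t:=u_x+tu\qquad(t\in\mathbb R)
\]
belong to $H^1(T)\cap C(\overline T)$ and solve $-\Delta w_t=\lambda w_t$. On
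$\partial T\cup\Gamma$ they do not depend on $t$. They are negative on $BC$,
positive on $CA$, and zero on the rest of $\partial T$.

Along $\Gamma\cap T$, the vector $\nabla u$ is normal to $\Gamma$ and points into
$U$. Since $\Gamma$ leaves $P$ and $Q$ transversally to the $x$-axis, we have
$w_t=u_x<0$ on a short open subarc $\Gamma_P$ ending at $P$, and $w_t=u_x>0$ on a
short open subarc $\Gamma_Q$ ending at $Q$. Define
\begin{align*}
I^-&:=\{t:\ w_t<0\text{ on some path in }\overline T
        \text{ from }\Gamma_P\text{ to }BC\},\\
I^+&:=\{t:\ w_t>0\text{ on some path in }\overline T
        \text{ from }\Gamma_Q\text{ to }CA\}.
\end{align*}
Both sets are open. To see that $I^-$ is nonempty, join $\Gamma_P$ to $BC$ by a
path through $U$. Near its ends $u_x<0$, and between its ends $u>0$. So $w_t<0$
on the whole path when $-t$ is large. Likewise, $I^+$ contains all large $t$. The
two sets are disjoint: otherwise, extending the paths along $\Gamma_P$ and
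$\Gamma_Q$, we would get disjoint paths in $\overline T$ from $P$ to $BC$ and
from $Q$ to $CA$. This is impossible because their ends interlace on
$\partial T$.

As $\mathbb R$ is connected, there is a $t\notin I^-\cup I^+$. Let $D^-$ be the
component of $\{w_t<0\}\cap T$ containing $\Gamma_P$, and $D^+$ the component of
$\{w_t>0\}\cap T$ containing $\Gamma_Q$. The closure of $D^-$ misses $BC$ because
$t\notin I^-$, and it misses $CA$ because $w_t>0$ there. Similarly, the closure
of $D^+$ misses both sides. Hence $w_t=0$ on $\partial D^\pm$. The functions
$w_t\mathbf 1_{D^\pm}$ therefore lie in $H^1_0(T)$ and have Rayleigh quotient
$\lambda$. Since $D^+\cap D^-=\emptyset$, some nontrivial combination of them is
orthogonal to the first eigenfunction and has Rayleigh quotient $\lambda_2$. This
combination is an eigenfunction, hence analytic in $T$. But it vanishes near
$BC$, a contradiction.
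\end{proof}

\begin{lemma}\label{lem:signs}
For $0\neq u\in E$, one of the numbers $c_A(u),c_B(u),c_C(u)$ is positive and
another is negative. In particular, $\Phi(u)\neq0$ and $\dim E\le2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sides}, each of the two open boundary arcs between the
endpoints of $\Gamma$ contains a vertex. This proves the first claim. Since
$\Phi(u)=0$ only if the three coefficients are equal, the real-linear map
$\Phi:E\to\mathbb C$ is injective.
\end{proof}

Lemma \ref{lem:sides} also shows that if $c_A(u)=0$, then $\Gamma$ joins $A$ to
the open side $BC$. In that case $g_u$ has the sign of $c_B(u)$ on all of $AB$,
and the opposite sign on all of $CA$.

\subsection{Thin triangles}

\begin{lemma}\label{lem:thin}
There is an $\varepsilon\in(0,\pi/3)$ with the following property. If $\alpha$ is
a smallest angle of $T$ and $\alpha\le\varepsilon$, then $c_A(u)\ne0$ for all
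$0\neq u\in E$. In particular, $\lambda_2(T)$ is simple.
\end{lemma}

\begin{proof}
After a similarity, and an exchange of $B$ and $C$ if necessary, the longest side
joins $A=(0,0)$ to $B=(1,0)$. Then $C=(x_C,H)$ with $\frac12\le x_C<1$ and
$H=x_C\tan\alpha$. Write $T=\{0<x<1,\ 0<y<h(x)\}$ and $\Lambda:=\lambda H^2$. For
$0<\delta<1$, the triangle contains a rectangle of width $\delta$ and height
$(1-\delta)H$. Thus
$\Lambda\le\pi^2\bigl((1-\delta)^{-2}+4\delta^{-2}\tan^2\alpha\bigr)$, and so
\begin{equation}\label{eq:upper}
\Lambda\le\pi^2+o(1)\qquad\text{as }\alpha\to0,\text{ uniformly in }x_C.
\end{equation}

Suppose that $\|u\|=1$ and $c_A(u)=0$. Fix $x\neq x_C$ and expand $f:=u(x,\cdot)$
in the functions $\sin(k\pi y/h)$, where $h=h(x)$. Let $f_e$ be the sum of the
terms with even $k$. By Parseval's identity,
\[
R(x):=\int_0^h(f'')^2\,dy-\frac{\pi^4}{h^4}\int_0^hf^2\,dy
\ \ge\ \frac{15}{16}\int_0^h(f_e'')^2\,dy .
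\]
Integration by parts and symmetry about $y=h/2$ give
\[
f'(0)+f'(h)=\int_0^h\Bigl(\frac{2y}h-1\Bigr)f''\,dy
=\int_0^h\Bigl(\frac{2y}h-1\Bigr)f_e''\,dy .
\]
Hence $(f'(0)+f'(h))^2\le\frac h3\int_0^h(f_e'')^2\,dy\le HR(x)$.

For $x<x_C$, we have $f'(0)=g_u(x,0)$ and $f'(h)=-g_u(x,h)\cos\alpha$. These
numbers have the same sign, since $g_u$ has opposite signs on $AB$ and $CA$.
Therefore $f'(h)^2\le HR(x)$. We integrate over $0<x<x_C$, and use $R\ge0$,
$h\le H$ and \eqref{eq:H2}:
\[
\cos^3\alpha\int_{CA}g_u^2\,ds\le H\int_0^1R(x)\,dx
\le H\Bigl(\lambda^2-\frac{\pi^4}{H^4}\Bigr).
\]
By \eqref{eq:side} with $h_{CA}=\sin\alpha$, the left-hand side equals
$2x_C\lambda\cos^2\alpha/H\ge\lambda\cos^2\alpha/H$. Thus
$\Lambda\cos^2\alpha\le\Lambda^2-\pi^4$. This forces $\Lambda\ge\pi^2$, and then
$\Lambda^2\ge\pi^4+\pi^2\cos^2\alpha$, which contradicts \eqref{eq:upper} for
small $\alpha$.

Finally, an injective linear functional $c_A$ on $E$ forces $\dim E=1$.
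\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We parametrize labelled triangles, up to similarity, by
\[
\Omega:=\{(\alpha,\beta):\ \alpha>0,\ \beta>0,\ \gamma=\pi-\alpha-\beta>0\}.
\]
For $p\in\Omega$, let $T(p)$ be the triangle with these angles that has
$A=(0,0)$, $B=(1,0)$ and $C$ in the upper half-plane. Define
\[
\mathcal D:=\{p\in\Omega:\ \lambda_2(T(p))=\lambda_3(T(p))\},\qquad
\Omega_\varepsilon:=\{p\in\Omega:\ \alpha,\beta,\gamma\ge\varepsilon\},
\]
with $\varepsilon$ from Lemma \ref{lem:thin}. The set $\mathcal D$ is closed in
$\Omega$ and lies in the interior of $\Omega_\varepsilon$, so it is compact.

For $p\notin\mathcal D$, a second eigenfunction $u$ with $\|u\|=1$ is unique up
to sign, and depends continuously on $p$ up to sign. By Lemma \ref{lem:signs},
\[
F(p):=\Phi(u)^2
\]
defines a continuous map $F:\Omega\setminus\mathcal D\to\mathbb C\setminus\{0\}$.

\medskip
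\noindent\textbf{Steps of the proof}
\begin{description}
\item[Step 1:] Compute the winding number of $F$ around a point of $\mathcal D$.
\item[Step 2:] Bound the winding number of $F$ along
$\partial\Omega_\varepsilon$.
\item[Step 3:] Compare the two results and use relabelling.
\end{description}

\subsection{Step 1: Winding number at a double eigenvalue}

\begin{lemma}\label{lem:index}
Every $p\in\mathcal D$ is isolated in $\mathcal D$, and $F$ has winding number
$-1$ along small counterclockwise circles centered at $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:signs}, the space $E$ of $T(p)$ has dimension two. Identify it
isometrically with $\mathbb C$, and write $[z,w]:=\Im(\bar zw)$ for the
determinant. Define $e_A,e_B,e_C\in E$ by $c_X(u)=(u,e_X)$.

\smallskip
\emph{(a) Orientation.} By Lemma \ref{lem:signs}, no nonzero $u$ is orthogonal to
two of the $e_X$, so these vectors are pairwise independent. The eigenfunction
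$ie_A$ has vertex coefficients
\begin{equation}\label{eq:ieA}
(c_A,c_B,c_C)=\bigl(0,\ [e_A,e_B],\ -[e_C,e_A]\bigr).
\end{equation}
Lemma \ref{lem:signs}, applied to $ie_A$ and in the same way to $ie_B$, shows
that $[e_A,e_B]$, $[e_B,e_C]$ and $[e_C,e_A]$ have the same sign. Conjugating the
identification if necessary, we take them to be positive. Then
$\Phi:E\to\mathbb C$ preserves orientation, because its determinant is
$\frac{\sqrt3}2\bigl([e_A,e_B]+[e_B,e_C]+[e_C,e_A]\bigr)$.

\smallskip
\emph{(b) Signs of the moments.} We claim that
\begin{equation}\label{eq:moments}
(e_A,e_B)<0,\qquad\text{and}\qquad
m(X,S):=M_S(e_X,ie_X)<0\ \text{ whenever $X$ is an end of $S$.}
\end{equation}
By cyclic symmetry, it suffices to treat $X=A$. Put $u=e_A$ and $v=ie_A$. By
\eqref{eq:ieA} and the observation after Lemma \ref{lem:signs}, $g_v>0$ on $AB$
and $g_v<0$ on $CA$. Since $(u,v)=0$, identity \eqref{eq:side} shows that
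$g_ug_v$ has integral zero over each side. Hence $g_u$ changes sign on both $AB$
and $CA$, and this accounts for both endpoints of the nodal line of $u$.

As $c_A(u)=\|e_A\|^2>0$, the function $g_u$ is positive on the boundary arc
through $A$ and negative on the arc through $B$ and $C$. In particular,
$(e_A,e_B)=c_B(u)<0$. On each of the sides $S=AB$ and $S=CA$, traversed
counterclockwise, $g_ug_v$ is positive up to some point $s_0$ and negative after
it. Therefore
\[
m(A,S)=\int_S(s-s_0)\,g_ug_v\,ds<0,
\]
which proves \eqref{eq:moments}.

\smallskip
\emph{(c) A determinant.} As a symmetric bilinear form on $\mathbb C$, each $M_S$
satisfies $M_S(z,w)\equiv\Re(\bar\zeta_Szw)$ for a unique
$\zeta_S\in\mathbb C$. Then $m(X,S)=[e_X^2,\zeta_S]$. By \eqref{eq:rot},
$\sum_Sm(X,S)=0$ for each $X$, so \eqref{eq:moments} implies
\[
m(A,BC)>|m(A,CA)|,\qquad m(B,CA)>|m(B,BC)|.
\]
The product rule for $2\times2$ determinants now gives
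\[
[e_A^2,e_B^2]\,[\zeta_{BC},\zeta_{CA}]
=m(A,BC)\,m(B,CA)-m(A,CA)\,m(B,BC)>0 .
\]
Since $[e_A^2,e_B^2]=2\,(e_A,e_B)\,[e_A,e_B]<0$, we conclude that
$[\zeta_{BC},\zeta_{CA}]<0$.

\smallskip
\emph{(d) The winding number.} The first-order splitting of $\lambda$ in a
direction $d=(d_1,d_2)$ of $\Omega$ is governed by the form
\[
K_d:=d_1M_{CA}-d_2M_{BC};
\]
see Lemma \ref{lem:pert}. We have $K_d(z,w)\equiv\Re\bigl(\overline{\zeta(d)}\,zw\bigr)$
with $\zeta(d):=d_1\zeta_{CA}-d_2\zeta_{BC}$. By (c), the linear map
$d\mapsto\zeta(d)$ has negative determinant. In particular, $K_d\not\equiv0$ for
$d\neq0$.

The unit vectors $\pm z_d$ that minimize $K_d(z,z)$ are given by
$z_d^2=-\zeta(d)/|\zeta(d)|$. When $d$ goes once counterclockwise around the unit
circle, a continuous choice of $z_d$ thus turns through the angle $-\pi$. By (a),
so does $\Phi(z_d)$. Hence $d\mapsto\Phi(z_d)^2$ has winding number $-1$.

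Lemma \ref{lem:pert} and the continuity of the vertex coefficients show that
$p+td\notin\mathcal D$ for all unit vectors $d$ and all sufficiently small $t>0$,
and that $F(p+td)\to\Phi(z_d)^2$ uniformly in $d$ as $t\downarrow0$. The lemma
follows.
\end{proof}

\subsection{Step 2: Winding number along thin triangles}

\begin{lemma}\label{lem:boundary}
The winding number of $F$ along $\partial\Omega_\varepsilon$ is at most $2$ in
absolute value.
\end{lemma}

\begin{proof}
Consider the edge $\alpha=\varepsilon$ of the triangle $\Omega_\varepsilon$. By
Lemma \ref{lem:thin}, the conditions $\|u\|=1$ and $c_A(u)>0$ select a second
eigenfunction continuously along this edge. We have
\[
\Phi(u)=c_A-\tfrac12(c_B+c_C)+\tfrac{\sqrt3}2\,i\,(c_B-c_C).
\]
This number never lies in $(-\infty,0]$, since $c_B=c_C\ge c_A>0$ would
contradict Lemma \ref{lem:signs}. So its principal argument is continuous along
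the edge.

At the end of the edge where $\beta=\varepsilon$, the triangle is isosceles, and
$u$ is even or odd under the reflection that exchanges $A$ and $B$. If $u$ is
even, then $c_B=c_A$, and $c_C<0$ by Lemma \ref{lem:signs}. If $u$ is odd, then
$c_B=-c_A$ and $c_C=0$. In both cases $\Re\Phi(u)>0$. The same holds at the end
where $\gamma=\varepsilon$.

Along this edge, $\arg\Phi(u)$ therefore changes by less than $\pi$ in absolute
value, and $\arg F$ by less than $2\pi$. A cyclic relabelling of the vertices
multiplies $\Phi$ by a power of $\omega$, so the same bound holds on the other
two edges. The total change of $\arg F$ is thus less than $6\pi$ in absolute
value.
\end{proof}

\subsection{Step 3: Counting the double eigenvalues}

The compact set $\mathcal D$ is finite by Lemma \ref{lem:index}. The winding
number of $F$ along $\partial\Omega_\varepsilon$, taken counterclockwise, is the
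sum of its winding numbers around the points of $\mathcal D$. This sum is
$-\#\mathcal D$. Lemma \ref{lem:boundary} therefore gives
\[
\#\mathcal D\le2 .
\]
Suppose that a non-equilateral triangle with angles $\alpha,\beta,\gamma$ had
$\lambda_2=\lambda_3$. Then $(\alpha,\beta)$, $(\beta,\gamma)$ and
$(\gamma,\alpha)$ would be three distinct points of $\mathcal D$. This
contradiction proves Theorem \ref{thm:main}. \qed

\section{Conclusion}

We have proved Conjecture \ref{conj} for all triangles by a count of eigenvalue
crossings. The nearly degenerate triangles of \cite{EL1} enter only through Lemma
\ref{lem:thin}, and the value of $\varepsilon$ is irrelevant. The nearly
equilateral triangles of \cite{EL2} need no separate treatment. Unlike the
verified computations in those papers, the argument gives no numerical lower
bound for $\lambda_3-\lambda_2$.

\appendix
\section{First-order splitting of a double eigenvalue}

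The following lemma is standard perturbation theory; compare \cite{Ro} and the
difference quotient formula in \cite{EL2}. We include the proof to fix the signs.

\begin{lemma}\label{lem:pert}
Let $p\in\mathcal D$ and $p_j=p+t_jd^{(j)}$, where $t_j\downarrow0$ and
$d^{(j)}\to d$. Assume that $K_d=d_1M_{CA}-d_2M_{BC}\not\equiv0$ on the
eigenspace $E$ of $T(p)$. Then $\lambda_2(T(p_j))$ is simple for large $j$. With
suitable signs, the corresponding unit eigenfunctions, extended by zero, converge
in $L^2(\mathbb R^2)$ to a minimizer of $K_d(u,u)$ on the unit circle of $E$.
\end{lemma}

\begin{proof}
Let $L_j$ be the linear map that takes $T:=T(p)$ to $T(p_j)$ and fixes $A$ and
$B$. Then $(L_j-I)/t_j$ converges to a linear vector field $V$. To first order,
the side $CA$ turns outward about $A$ at rate $d_1$, and the side $BC$ turns
outward about $B$ at rate $d_2$. Thus
\[
V\cdot n=0\ \text{ on }AB,\qquad V\cdot n=d_2s\ \text{ on }BC,\qquad
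V\cdot n=d_1(|CA|-s)\ \text{ on }CA .
\]
By \eqref{eq:Rellich} and \eqref{eq:side}, the form
$K(u,v):=-\int_T(DV+DV^{\mathsf T})\nabla u\cdot\nabla v$ on $E$ satisfies
$K\equiv K_d$.

Pull back orthogonal second and third eigenfunctions of $T(p_j)$ by $L_j$, and
normalize them in $L^2(T)$. The resulting orthonormal functions $u_{2,j},u_{3,j}$
satisfy
\[
\int_TG_j\nabla u_{k,j}\cdot\nabla v=\lambda_k(T(p_j))\,(u_{k,j},v)
\quad\text{for all }v\in H^1_0(T),\qquad G_j:=L_j^{-1}L_j^{-\mathsf T}.
\]
Here $G_j\to I$ and $\lambda_k(T(p_j))\to\lambda$. Along a subsequence,
$u_{2,j}$ and $u_{3,j}$ therefore converge weakly in $H^1_0(T)$ and strongly in
$L^2(T)$ to an orthonormal basis $u_2,u_3$ of $E$. For $v\in E$, subtracting the
eigenvalue equation of $v$ gives
\[
\frac{\lambda_k(T(p_j))-\lambda}{t_j}\,(u_{k,j},v)
=\int_T\frac{G_j-I}{t_j}\nabla u_{k,j}\cdot\nabla v\ \longrightarrow\ K(u_k,v).
\]
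Taking $v=u_k$ shows that the difference quotients converge to limits
$\mu_2\le\mu_3$. Then $K(u_k,v)=\mu_k(u_k,v)$ for all $v\in E$. Since
$K\not\equiv0$, we have $\mu_2<\mu_3$. Hence
$\lambda_2(T(p_j))<\lambda_3(T(p_j))$ for large $j$ in the subsequence, and
$\pm u_2$ are the minimizers of $K_d$. Every subsequence contains a further
subsequence of this kind, which proves the lemma.
\end{proof}

\end{document}
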